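# THE THRESHOLD OF A PATTERN-FORMING INSTABILITY UNDER WEAK EXTERNAL FLUCTUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of patterns in the nonlinear Swift–Hohenberg model with weak, space-correlated multiplicative noise is located rigorously. The bifurcation point is given by the lowest eigenvalue of an explicit operator. In three-dimensional space the formula is exact. In the plane its error is exponentially small in the inverse noise intensity, so that it holds to every order of perturbation theory. In a large periodic box, all solutions die out below the transition and a nonzero convective flux is sustained above it. The thresholds of the linear moments obey the same formula. In the plane they are nevertheless distinct, with an exponentially small splitting.

## I. INTRODUCTION

Convection cells, wide-aperture lasers and many other driven systems develop a pattern when a control parameter crosses a threshold [1]. If that parameter fluctuates, the threshold moves. The standard model of this effect is the Swift–Hohenberg (SH) equation [2] with multiplicative Stratonovich noise [3],

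$$\partial_tu=[r+\xi(x,t)]u-(\nabla^2+k_0^2)^2u-u^3, \tag{1.1}$$

$$\mathbb E\,\xi(x,t)\xi(x',t')=2D\,C(x-x')\,\delta(t-t'). \tag{1.2}$$

Here $\xi$ is Gaussian with zero mean, $D$ is its intensity, and $k_0>0$. Internal additive noise would round off the transition and is omitted.

García-Ojalvo and Sancho [4] studied this model in two dimensions with $\hat C(k)=e^{-\lambda^2k^2/\pi}$. They linearised it, discarded the mode-coupling term in the equation for the structure function, and obtained

$$r_c\simeq-DC(0), \tag{1.3}$$

in agreement with their simulations. At this order they found the same threshold for every moment.

Becker and Kramer [5] retained the mode coupling and found corrections of order $D^2$. They also pointed out a basic difficulty. Different moments of the linearised equation have different thresholds, and none need be the threshold of the nonlinear system. They proposed estimating the latter from the first two moments.

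Later work includes a perturbative reduction in one dimension [6] and amplitude equations on bounded domains [7]. Hairer and Rosati [8] proved that the sample growth rates of higher-order linear equations on a torus are finite. Földes and Stacy [9] gave general criteria for persistence in terms of such rates. As far as we know, the nonlinear threshold of (1.1) in a large system has not been determined with a controlled error.

We determine it here for weak noise in dimensions $d=2,3$. The mechanism is that the noise binds modes of opposite wavevector into pairs. A weighted density of these pairs diffuses, and it feels the noise only weakly. This resembles the directed polymer, for which sample and mean growth rates agree at weak noise when $d\ge3$ [10] and differ exponentially little when $d=2$ [11]. We borrow the second-moment strategy of those works. Their proofs use a positive solution and a path representation, and the SH equation has neither.

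The results are stated in Sec. II. Section III treats the structure function, Sec. IV the higher moments, and Sec. V the nonlinear equation. Conclusions follow, and an Appendix supplies two drift estimates.

## II. THRESHOLD OF THE FULL NONLINEAR MODEL

### A. Model and notation

The domain $\Lambda$ is a periodic box of side $L$, or $\mathbb R^d$ when $L=\infty$. The symbol $\int_k$ means $L^{-d}\sum_k$ or $(2\pi)^{-d}\int dk$, and convolutions in $k$ use this measure. Functions of $k$ act as Fourier multipliers. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Lambda)$.

The correlation $C$ may be any radial Schwartz function with

$$C\ge0,\qquad \int C=1,\qquad \hat C>0 .$$

This includes the choice of Ref. [4]. In a box, $C$ is periodised. With $\omega(k)=(k^2-k_0^2)^2$, the Itô form of the model is

$$du=[r+DC(0)-\omega]u\,dt-g\,u^3dt+\sum_jw_ju\,dW_j . \tag{2.1}$$

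The $W_j$ are independent Brownian motions and $\sum_jw_j(x)w_j(y)=2DC(x-y)$. The full model has $g=1$. The linearised model has $g=0$, and its solution is called $v$. Initial data lie in the Sobolev space $H^2(\Lambda)$, where solutions exist for all time (see the Appendix).

For a functional $F(u)$, let $\mathcal LF$ be its drift and $\mathcal VF$ its rate of quadratic variation. If $m$ is a real even multiplier and $N_m=(u,mu)$, Itô's formula gives

$$\begin{aligned}\mathcal LN_m&=2\big(u,[(r+DC(0)-\omega)m+D\,\hat C*m]u\big)-2g(mu,u^3),\\ \mathcal VN_m&=4\sum_j(mu,w_ju)^2 .\end{aligned} \tag{2.2}$$

Since $0<\hat C\le\hat C(0)=1$, we also have

$$2DL^{-d}\Big|\int f\Big|^2\le\sum_j\Big|\int fw_j\Big|^2\le2D\|f\|^2 . \tag{2.3}$$

Unless stated otherwise, the constants $c,K>0$ and those implied by $\lesssim$ depend only on $d$, $k_0$, $C$ and the order $n$ of the moment being studied.

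### B. Location of the transition

Let $-\kappa^2$ be the lowest eigenvalue of $(\nabla^2+k_0^2)^2-DC(x)$ on $\Lambda$, and set

$$r_*=-DC(0)-\kappa^2,\qquad \mu=r-r_* . \tag{2.4}$$

As $L\to\infty$, $\kappa$ tends to its whole-space value, which satisfies

$$\kappa=aD+O(D^2),\qquad a=\nu_d\,\overline{\hat C(k-k')}. \tag{2.5}$$

The bar denotes the average over $|k|=|k'|=k_0$, and $\nu_2=1/4$, $\nu_3=k_0/4\pi$. The error in the threshold will be

$$\delta=D^{-37}L^{-d}+\mathbf 1_{d=2}\,e^{-c/D}. \tag{2.6}$$

No attempt is made to optimise the power 37.

**Theorem 1.** *Let $d=2$ or $3$. There are $c,D_0>0$ such that the following holds for the nonlinear model when $0<D\le D_0$ and $L_0(D)\le L\le\infty$.*

*(a) If $r<r_*+2DL^{-d}$, then $\|u_t\|$ decays exponentially with a probability that tends to one as $\|u_0\|\to0$. If also $L<\infty$, it does so almost surely for every $u_0$.*

*(b) If $r>r_*+\delta$, there is $\eta>0$ such that $\limsup_{t\to\infty}\|u_t\|\ge\eta$ almost surely for every $u_0\neq0$. If also $L<\infty$, the convective flux $J(t)=\mathbb E\|u_t\|^2$ satisfies*

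$$\liminf_{t\to\infty}\frac1t\int_0^tJ(s)\,ds\ge J_0>0,$$

*with $J_0$ independent of $u_0\ne0$.*

Thus $r_c=r_*$ exactly in $\mathbb R^3$, and in $\mathbb R^2$ the transition lies in $[r_*,r_*+e^{-c/D}]$. For the planar model of Ref. [4] the expansion begins

$$r_c=-\frac{D}{4\lambda^2}-\frac{D^2}{16}\,e^{-2y}I_0(y)^2+O(D^3),\qquad y=\frac{2\lambda^2k_0^2}{\pi}, \tag{2.7}$$

where $I_0$ is the modified Bessel function.

**Theorem 2.** *For each real $n>0$ there are $c_n,K_n>0$ with the following property. Put*

$$\beta_n=K_nDL^{-d}+\mathbf 1_{d=2}\,e^{-c_n/D}. \tag{2.8}$$

*If $D\le D_0(n)$ and $L_0(D,n)\le L\le\infty$, every nonzero solution of the linearised model satisfies*

$$\mu-\delta\le\liminf_{t\to\infty}\frac{\mathbb E\ln\|v_t\|}{t}\le\limsup_{t\to\infty}\frac{\ln\mathbb E\|v_t\|^n}{nt}\le\mu+\beta_n. \tag{2.9}$$

*For $n=2$ the moment rate is exactly $\mu$. If $d=2$ and $\hat v_0$ is continuous and positive, then*

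$$\liminf_{t\to\infty}\frac{\ln\mathbb E\|v_t\|^4}{4t}\ge\mu+e^{-K/D}. \tag{2.10}$$

From now on $D$ is small, and $L$ is large in terms of $D$.

## III. STABILITY ANALYSIS OF THE STRUCTURE FUNCTION WITH MODE COUPLING

### A. The critical structure function

Put $A=\omega+\kappa^2$ and $h=A-DC(x)\ge0$. The linear equation for the structure function [4] is

$$\partial_tS=2(\mu-A)S+2D\,\hat C*S .$$

This is $\partial_tS=2(\mu-h)S$ written in Fourier space. The weak-coupling spectrum of operators such as $h$ is known [12]. We derive the form needed here.

**Lemma 1.** *Equation (2.5) holds. The kernel of $h$ is spanned by one unit vector $\varphi$, and the rest of the spectrum is $\gtrsim D^2$. A multiple $\phi$ of $\hat\varphi$ is even and satisfies*

$$A\phi=D\,\hat C*\phi,\qquad 0<\phi\le\frac{\kappa^2}{A},\qquad \phi\ge c_R\frac{\kappa^2}{A}\ \text{ for }|k|\le R . \tag{3.1}$$

*Proof.* Take $L=\infty$ first, and let $e_k=C^{1/2}e^{ikx}$. By the Birman–Schwinger principle, $\omega-DC$ has as many eigenvalues below $-\alpha^2$ as $D\mathcal B(\alpha)$ has above $1$, where

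$$\mathcal B(\alpha)=\int_k\frac{|e_k\rangle\langle e_k|}{\omega+\alpha^2}=\frac{\nu_d}{\alpha}\,\overline{|e_k\rangle\langle e_k|}+O(1).$$

To obtain this expansion, integrate over angles and Taylor expand the numerator to second order in $s=k^2-k_0^2$. The denominator is $s^2+\alpha^2$, so the linear term cancels.

The averaged projector has the same nonzero spectrum as the kernel $\hat C(k-k')$ on the sphere with its normalised measure. That kernel is positive and rotation invariant. Its top eigenvalue is therefore simple and equal to $\overline{\hat C(k-k')}$. This gives (2.5). It also shows that, for some fixed $\theta<1$, only one eigenvalue lies below $-\theta\kappa^2$.

The scalar products $(e_k,e_{k'})=\hat C(k-k')$ do not depend on $L$. The operator $\mathcal B(\alpha)$ of a box thus has the nonzero spectrum of a Riemann sum for the whole-space operator. These sums converge in norm, so $\kappa$ converges and the gap persists.

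Replacing $\hat\varphi$ by $|\hat\varphi|$ cannot raise the energy. Hence $\phi$ can be taken positive, and it is even by uniqueness. Normalise it by $D\int_k\phi=\kappa^2$. The eigenvalue equation then gives $\phi\le\kappa^2/A$. Consequently only a fraction $O(D)$ of $\int_k\phi$ comes from $|k|>2k_0$. Using the equation again gives $A\phi\ge\frac12\kappa^2\min_{|q|\le R+2k_0}\hat C(q)$ for $|k|\le R$. ∎

Define

$$N(u)=(u,\phi u),\qquad B=1+\omega,\qquad b=1/B .$$

Since $\phi\le b\le1$, we have $N\le N_b\le\|u\|^2$. Equation (3.1) also implies $1+2DC(0)-\omega\le KD^{-2}\phi$. It follows from (2.2) that

$$\mathcal LN=2\mu N-2g(\phi u,u^3), \tag{3.2}$$

$$\mathcal L\|u\|^2\le2\mu\|u\|^2-(u,Bu)+KD^{-2}N-2g\int u^4 . \tag{3.3}$$

In particular, $e^{-2\mu t}N(v_t)$ is a positive martingale. Averaging (3.2) and (3.3) shows that $\mathbb E\|v_t\|^2$ lies between two positive multiples of $e^{2\mu t}$. This proves the case $n=2$ of the moment statement in Theorem 2.

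### B. Pairs with nonzero total wavevector

A pair of modes with total wavevector $P$ evolves, in its relative coordinate $z$, under the operator

$$H(P)=H_0(P)-2DC(z),\qquad H_0(P)=A(k)+A(P-k).$$

Let $I(P)=\int_k[A(k)+A(P-k)]^{-1}$. Clearly $I(P)\le\int_kA^{-1}\lesssim1/D$.

**Lemma 2.** *Let $M\ge1$, and let $D$ be small in terms of $M$. Then*

$$D\,I(P)\lesssim M^{-1/5}\quad\text{for }|P|\ge MD. \tag{3.4}$$

*Moreover, for all $P$,*

$$H(P)\gtrsim\min(P^2,D^2),\qquad H_0(P)\le2H(P)+8\kappa^2 . \tag{3.5}$$

*Proof.* Consider (3.4) in the whole space, and put $R=M^{1/5}$. The region where $\omega(k)$ or $\omega(P-k)$ exceeds $R^2D^2$ contributes $\lesssim1/(RD)$ to $I(P)$.

In the remaining region, $k$ lies in a shell of width $\lesssim RD$, and $|2k\cdot P-P^2|\le2RD$. At fixed $|k|$, the cosine of the angle between $k$ and $P$ is then confined to an interval of length $\lesssim R/M$. This allows a fraction $\lesssim(R/M)^{1/2}$ of all directions. The integrand is $\lesssim D^{-2}$, so this region contributes $\lesssim R^{3/2}M^{-1/2}/D$. Both contributions are $\lesssim M^{-1/5}/D$.

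The logarithm of the integrand has a gradient bounded in terms of $D$, uniformly in $P$. For large $L$ the sum is therefore at most twice the integral, which proves (3.4) in a box.

Next write $H(P)=h+e^{iPz}he^{-iPz}$ and $\phi_P(k)=\phi(k-P)$. The sum of two rank-one projectors has norm one plus the modulus of the overlap. The gap in Lemma 1 therefore gives

$$H(P)\gtrsim D^2\big(1-|(\varphi,e^{iPz}\varphi)|\big)=\frac{D^2}{2}\,\frac{\|\phi-\phi_P\|^2}{\|\phi\|^2}.$$

By (3.1), $\|\phi\|^2\gtrsim D$ and $(\phi,\phi_P)\le2\kappa^2I(P)$. Hence (3.4) gives a fixed $M_1$ such that $\|\phi-\phi_P\|\ge\|\phi\|$ for $|P|\ge M_1D$. For smaller $P\neq0$, use $\|\phi-\phi_{lP}\|\le l\|\phi-\phi_P\|$ with $l=\lceil M_1D/|P|\rceil$. This proves the first bound in (3.5).

Finally, (2.5) at intensity $2D$ gives $2DC\le A+4\kappa^2$. The same holds with $A(P-k)$ in place of $A(k)$. Adding the two inequalities proves the second bound. ∎

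## IV. STABILITY ANALYSIS OF MOMENTS OF ANY ORDER

### A. Zero-dimensional case

For the scalar equation $\dot x=(r+\xi)x-x^3$ with noise intensity $D$, the $n$-th linear moment becomes unstable at $r=-nD$. The state $x=0$ itself becomes unstable only at $r=0$. The analysis of Sec. III therefore cannot by itself locate a nonlinear transition. We must show that, in the extended system, the mean of $N$ is not carried by rare realisations until very long times.

### B. Spatially extended case

**Proposition 3.** *For $n\ge4$ there is $\beta_n$ of the form (2.8) such that*

$$\Big(\mathbb E\sup_{t\ge0}e^{-n(\mu+\beta_n)t}\|v_t\|^n\Big)^{1/n}\lesssim D^{-2}\|v_0\| . \tag{4.1}$$

We use the following Burkholder–Davis–Gundy (BDG) inequality [13, Corollary 3.11]. Let $y$ range over a $\sigma$-finite measure space, let the $f_j$ be adapted, and set

$$Y(y)=\sum_j\int_0^Tf_j(s,y)\,dW_j,\qquad Q(y)=\sum_j\int_0^T|f_j(s,y)|^2ds .$$

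Then, for $1<p,q<\infty$,

$$\mathbb E\|Y\|_{L^p}^q\le K_{p,q}\,\mathbb E\|Q^{1/2}\|_{L^p}^q . \tag{4.2}$$

A single application of such an inequality is a standard way to bound moments [14]. Here its constant would spoil the threshold at order $D^2$. We avoid that loss by applying it a second time, to the long-wavelength part of $Q$.

*Proof.* Fix $0<\beta\le D^2$. After multiplying $v$ by a constant and an exponential, we may assume $\|v_0\|=1$ and $\mu=-\beta$. Then

$$v_t=e^{-t(A+\beta)}v_0+\sum_j\int_0^te^{-(t-s)(A+\beta)}(w_jv_s)\,dW_j . \tag{4.3}$$

Fix $T<\infty$. In this proof, $\|\cdot\|_p$ is the $L^p$ norm in all space and time variables, with time in $[0,T]$. Write

$$\langle Y\rangle_q=(\mathbb E|Y|^q)^{1/q},\qquad [f]=\big\langle\|f\|_4\big\rangle_n,\qquad X=[v]<\infty .$$

All bounds below are uniform in $T$.

*Step 1: filtered fields.* Let $\Phi(k)$ be a bounded multiplier with values in a Hilbert space, whose norm is written $|\cdot|$. We claim that

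$$[\Phi v]^2\lesssim D^{-1/2}\sup_k|\Phi|^2+DX^2\int_k\frac{|\Phi|^2}{A}. \tag{4.4}$$

Apply $\Phi$ to (4.3). At time $t$, the first term has spatial $L^2$ norm at most $\sup|\Phi|$. Its maximum is at most $\sup|\Phi|\,(\int_ke^{-2tA})^{1/2}$. Its fourth power thus has space-time integral $\lesssim\sup|\Phi|^4/D$.

For the stochastic term, take one component $\Phi_l$, and let $q_t$ be the kernel of $\Phi_le^{-t(A+\beta)}$. By (2.3), the square function is at most $2D\,|q|^2*v^2$, with convolution in space and time. By Young's inequality its $L^2$ norm is at most $D\|v\|_4^2\int_k|\Phi_l|^2/A$. Apply (4.2) and sum over $l$ by Minkowski's inequality. This proves (4.4).

*Step 2: short wavelengths.* Introduce the pair fields

$$F_t^P(z)=\int v_t(x+z)v_t(x)e^{-iPx}dx=\int_k\hat v_t(k)\hat v_t(P-k)e^{ikz},$$

and put $G^P=C^{1/2}F^P$. Since $\int C=1$, Plancherel's theorem gives $\int_P\|G^P\|_2^2\le\|v\|_4^4$.

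The square function $Q(t,x)$ of (4.3) has Fourier transform

$$\hat Q(t,P)=2D\int_0^tds\int_ke^{-(t-s)[A(k)+A(P-k)+2\beta]}\,(e_k,G_s^P).$$

Young's inequality in time gives $\|\hat Q(\cdot,P)\|_2\le2DI(P)\|G^P\|_2$. Define

$$G_{\rm low}=\Big(\int_{|P|\le MD}\|G^P\|_2^2\Big)^{1/2},$$

where $M$ will be chosen below and $MD\le1$. Equations (4.2) and (3.4) yield

$$X^2\lesssim D^{-1/2}+M^{-1/5}X^2+\langle G_{\rm low}\rangle_{n/2}. \tag{4.5}$$

The implied constant is independent of $M$. Choose $M$ so that the middle term can be absorbed on the left. Constants may now depend on this fixed $M$.

*Step 3: long wavelengths.* Let $|P|\le MD$ and $H_\beta=H(P)+2\beta$. By (3.5),

$$H_\beta\gtrsim\beta+P^2,\qquad H_\beta^{-1}\lesssim\frac{D^2}{\beta+P^2}\,H_0(P)^{-1}. \tag{4.6}$$

Define a multiplier with values in $L^2(\mathbb R_+\times\Lambda)$ by

$$\Phi_P(k)(t,\cdot)=C^{1/2}e^{-tH_\beta}e^{ikz}.$$

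Explicitly, with $E_k=A(k)+A(P-k)+2\beta\gtrsim D^2$, Duhamel's formula reads

$$\Phi_P(k)(t,\cdot)=e^{-tE_k}e_k+2D\int_0^te^{-sE_k}\,C^{1/2}e^{-(t-s)H_\beta}C^{1/2}e_k\,ds .$$

This formula and the first bound in (4.6) give

$$\sup_k|\Phi_P|^2\lesssim\frac{D^{-2}}{\beta+P^2}. \tag{4.7}$$

The second bound in (4.6) gives

$$\int_k|\Phi_P|^2=\tfrac12\operatorname{Tr}\big(C^{1/2}H_\beta^{-1}C^{1/2}\big)\lesssim\frac{D^2I(P)}{\beta+P^2}\lesssim\frac{D}{\beta+P^2}. \tag{4.8}$$

Put $\tilde\Phi_P(k)=\Phi_P(k)+\Phi_P(P-k)$ and $\tilde X^2=X^2+D^{-5/2}$. From (4.4), (4.7), (4.8) and $A\gtrsim D^2$,

$$[\tilde\Phi_Pv]^2\lesssim\frac{\tilde X^2}{\beta+P^2}. \tag{4.9}$$

Itô's formula for the pair field is

$$dF^P=-H_\beta F^Pdt+\sum_j\int_k\big[\hat v(k)\widehat{w_jv}(P-k)+\widehat{w_jv}(k)\hat v(P-k)\big]e^{ikz}\,dW_j .$$

Solving with $e^{-tH_\beta}$ expresses $G^P$ as an initial term plus a stochastic integral. Set

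$$\Sigma=\int_{|P|\le MD}\frac1{\beta+P^2}.$$

The initial term is $\int_k\Phi_P(k)\hat v_0(k)\hat v_0(P-k)$. By (4.7), its squared norm integrated over $|P|\le MD$ is $\lesssim D^{-2}\Sigma$.

The square function of the stochastic term, integrated over $(t,z,P)$, is at most

$$\int_{|P|\le MD}\int_0^Tds\sum_j\Big|\int e^{-iPx}(\tilde\Phi_Pv_s)\,v_sw_j\,dx\Big|^2\le2D\int_{|P|\le MD}\|\tilde\Phi_Pv\|_4^2\,\|v\|_4^2 ,$$

where (2.3) was used. Now apply (4.2) with $p=2$ and $q=n/2$. Minkowski's and Hölder's inequalities, together with (4.9), give

$$\langle G_{\rm low}\rangle_{n/2}^2\lesssim D^{-2}\Sigma+D\Sigma\,\tilde X^2X^2\lesssim D\Sigma\,\tilde X^4 . \tag{4.10}$$

*Step 4: closing the estimate.* Equations (4.5) and (4.10) give

$$X^2\lesssim D^{-1/2}+(D\Sigma)^{1/2}\,(X^2+D^{-5/2}).$$

Hence $X^2\lesssim D^{-5/2}$ as soon as $D\Sigma$ is below a fixed constant. Separating the mode $P=0$, we have

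$$\Sigma\lesssim\frac{1}{\beta L^d}+\begin{cases}\ln(1/\beta),&d=2,\\ 1,&d=3.\end{cases}$$

The condition therefore holds for $\beta=\beta_n$, if $K_n$ is large and $c_n$ is small. In $\mathbb R^3$ it holds for every $\beta\in(0,D^2]$, and we let $\beta\to0$.

It remains to bound $\sup_t\|v_t\|$. Let $\mathcal M$ and $\mathcal M'$ be the martingale parts of $N(v_t)$ and $\|v_t\|^2$. Their quadratic variations are at most $8D\|v\|_4^2\|\phi v\|_4^2$ and $8D\|v\|_4^4$. By (4.4), $[\phi v]^2\lesssim D^{-5/2}$. The scalar BDG inequality then gives

$$\big\langle\sup|\mathcal M|+\sup|\mathcal M'|\big\rangle_{n/2}\lesssim D^{-2}.$$

Equation (3.2) implies $N\le1+\sup|\mathcal M|$. Integrating (3.3) with the factor $e^t$, and using $B\ge1$, gives

$$\|v_t\|^2\le1+KD^{-2}\sup N+2\sup|\mathcal M'|.$$

Letting $T\to\infty$ proves (4.1). ∎

The last inequality in (2.9) follows for $n\ge4$, and Jensen's inequality extends it to $n<4$. The middle inequality in (2.9) is also Jensen's. The first is proved in Sec. V B.

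### C. Splitting of the thresholds in two dimensions

The four-point function of $v$ evolves under $4\mu-H_4$, where

$$H_4=\sum_{i=1}^4A(k_i)-2D\sum_{i<j}C(x_i-x_j).$$

Take the trial function $\Xi=\varphi(x_2-x_1)\varphi(x_4-x_3)F(x_1,x_3)$. Each pair, at total wavevector $P$, has energy

$$(\varphi,H(P)\varphi)=\int_k\hat\varphi^2\,[\omega(k-P)-\omega(k)]\lesssim P^2+P^4 .$$

Here the terms odd in $k$ cancel, and $\int_kk^2\hat\varphi^2\lesssim1$ by (3.1). All interactions between the two pairs are attractive, so for an upper bound we keep only $-2DC(x_1-x_3)$.

Let $F$ be $f(x_1-x_3)$ times an arbitrarily broad cutoff in $x_1$. In a box no cutoff is needed. We obtain

$$\inf\operatorname{spec}H_4\le\frac{K\int(|\nabla f|^2+|\nabla^2f|^2)-2D\int Cf^2}{\int f^2}.$$

Choose $f=\chi(\ell^{-1}\ln(1+|x|^2))$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ beyond $2$. In two dimensions, for large $\ell$, the numerator is at most $K/\ell-D$ and the denominator is at most $\pi e^{2\ell}$. Taking $\ell=2K/D$ gives $\inf\operatorname{spec}H_4<-4e^{-K'/D}$.

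By density, some normalised $\Xi$ with bounded, compactly supported Fourier transform has energy below this value. Then $|\hat\Xi|$ is dominated by a multiple of $\hat v_0^{\otimes4}$. Since $\hat C>0$, the semigroup $e^{-tH_4}$ preserves positivity in Fourier space. Hence, for some $c'>0$ independent of $t$,

$$e^{-4\mu t}\,\mathbb E(v_0,v_t)^4=(v_0^{\otimes4},e^{-tH_4}v_0^{\otimes4})\ge c'(\Xi,e^{-tH_4}\Xi)\ge c'e^{-t(\Xi,H_4\Xi)} .$$

This proves (2.10).

## V. STABILITY ANALYSIS WITH THE CUBIC TERM

### A. Below threshold

We use the small-power Lyapunov method of Khasminskii [15]. Let $\mu<2DL^{-d}$ and $\tilde N=N+\epsilon\|u\|^2$. Since $d\le3$,

$$|(\phi u,u^3)|\le\|u\|^2\|u\|_{L^\infty}^2\lesssim\|u\|^2\,(u,Bu).$$

On the ball $\|u\|^2\le c\epsilon$, Eqs. (3.2) and (3.3) therefore give $\mathcal L\tilde N\le(2\mu+K\epsilon D^{-2})\tilde N$. By (2.3), $\mathcal V\tilde N\ge8DL^{-d}\tilde N^2$. Thus, for $0<\theta<1$,

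$$\mathcal L\tilde N^\theta\le\theta\big[2\mu+K\epsilon D^{-2}-4(1-\theta)DL^{-d}\big]\tilde N^\theta .$$

For small $\epsilon$ and $\theta$, the right side is $-\gamma\tilde N^\theta$ with $\gamma>0$. Stopped on leaving the ball, $e^{\gamma t}\tilde N^\theta$ is a nonnegative supermartingale. The probability of leaving is therefore $O(\|u_0\|^{2\theta})$, and almost every solution that stays decays exponentially.

Now let $L<\infty$ and $y=\ln\|u\|^2$. Since $\int u^4\ge L^{-d}\|u\|^4$,

$$\mathcal Ly\le K'-2L^{-d}e^y,\qquad \mathcal Vy\ge8DL^{-d},$$

for a constant $K'$. Choose $\alpha$ with $4\alpha DL^{-d}\ge K'+1$. For $R$ large enough and all $y$,

$$\mathcal L(y-Re^{-\alpha y})\le K'-2L^{-d}e^y-R\alpha e^{-\alpha y}\le-1 .$$

The function $y-Re^{-\alpha y}$ is bounded below on each half-line $[y_0,\infty)$. Every solution thus reaches every ball about zero in finite mean time. The strong Markov property completes the proof of Theorem 1(a).

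### B. Above threshold

Proposition 3 controls $N$ only for states in which $N$ is comparable to $\|u\|^2$. We must therefore prevent the solution from escaping to large wavenumbers. This problem was solved on a torus in Ref. [8] by following a spectral median. To obtain bounds uniform in $L$, we use instead a Dirichlet quotient of the kind familiar from backward uniqueness [16]:

$$\Gamma=\frac{\|u\|^2}{N_b}\ge1,\qquad \Psi=\ln N_b-\frac{\Gamma^2}{D}\le\ln\|u\|^2 .$$

**Lemma 4.** *A nonzero solution never reaches zero. There are constants $\bar\Gamma$ and $K$, independent of $D$, $L$ and $r$, such that*

$$\mathcal L\Psi\ge2\mu-K\,\mathbf 1_{\Gamma\le\bar\Gamma}-gKD^{-3}\|u\|_{H^2}^{12}. \tag{5.1}$$

The proof is in the Appendix. If $\Gamma\le\bar\Gamma$, the modes with $B\le2\bar\Gamma$ carry at least a fraction $1/(2\bar\Gamma)$ of $\|u\|^2$. By (3.1), this implies

$$N(u)\gtrsim D^2\|u\|^2 . \tag{5.2}$$

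**Lemma 5.** *Let $\delta'>\delta$, with $c$ in (2.6) small enough. There are $T,\eta_0,p_0>0$ with the following property. For each initial state in*

$$\mathcal G=\{u\ne0:\ \Gamma\le\bar\Gamma,\ g\|u\|_{H^2}\le\eta_0\}$$

*there is a stopping time $\tau\le T$ such that*

$$\mathbb P(\tau=T)\ge p_0,\qquad \mathbb E\Psi(u_\tau)-\Psi(u_0)\ge2(\mu-\delta')\,\mathbb E\tau . \tag{5.3}$$

*Proof.* Take a finite $T$ with $\beta_4T\le1$, and let $v_0=u_0$. Define

$$Z_t=e^{-2\mu t}\frac{N(v_t)}{N(u_0)},\qquad U=\sup_{t\le T}e^{-2\mu t}\frac{\|v_t\|^2}{N(u_0)} .$$

Then $Z$ is a continuous martingale with $Z_0=1$ and $Z_t\le U$. By (4.1) and (5.2), $\mathbb EU^2\le\Theta:=KD^{-12}$.

Let $p_1$ be the probability that $Z$ stays above $1/2$ on $[0,T]$. Optional stopping gives $1\le\frac12+(\Theta p_1)^{1/2}$, so $p_1\ge1/(4\Theta)$. Chebyshev's inequality gives $\mathbb P(U>4\Theta)\le1/(16\Theta)$.

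To compare $u$ with $v$ when $g=1$, note that monotonicity of the cube gives

$$-(u-v,u^3)\le-(u-v,v^3)\lesssim\|u-v\|\,\|v\|\,\|v\|_{H^2}^2 .$$

Itô's formula and the BDG and Gronwall inequalities yield

$$\mathbb E\sup_{t\le T}\|u_t-v_t\|^2\le K_{T,r}\|u_0\|^2\|u_0\|_{H^2}^4 .$$

By (5.2), for small $\eta_0$ the bound $\sup_{t\le T}e^{-\mu t}\|u_t-v_t\|\le\frac1{10}N(u_0)^{1/2}$ fails with probability at most $1/(16\Theta)$.

Let $\tau$ be the first time, capped at $T$, at which one of the inequalities

$$e^{-2\mu t}N(u_t)>\tfrac14N(u_0),\qquad e^{-2\mu t}\|u_t\|^2<8\Theta N(u_0)$$

fails. Since $N^{1/2}$ is a norm bounded by $\|\cdot\|$, the three probability estimates give $\mathbb P(\tau=T)\ge p_0:=1/(8\Theta)$.

By continuity, both inequalities hold in non-strict form at $\tau$. Hence $\Gamma(u_\tau)\le32\Theta$ and $N_b(u_\tau)\gtrsim D^2e^{2\mu\tau}\|u_0\|^2$. On every realisation, therefore,

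$$\Psi(u_\tau)-\Psi(u_0)\ge2\mu\tau-KD^{-25}.$$

As $\mathbb E\tau\ge p_0T$, Eq. (5.3) follows provided $\delta'T\ge KD^{-37}$. This is compatible with $\beta_4T\le1$, because $KD^{-37}\beta_4\le\delta<\delta'$ when $c=c_4/2$ and $D$ is small. ∎

We now iterate Lemma 5. In the rest of this section, primed constants may depend on all parameters, but not on time or on the initial state. By (5.1), for $K'$ large the process

$$Y_t=\Psi(u_t)-2(\mu-\delta')t+gK'\int_0^t\|u_s\|_{H^2}^{12}ds$$

has nonnegative drift outside $\mathcal G$. On bounded time intervals it is bounded above by an integrable variable. It is therefore a true submartingale while $u$ is outside $\mathcal G$.

Let $\rho$ be a bounded stopping time. Alternate between waiting for $u$ to enter $\mathcal G$ and running it for the time $\tau$ of Lemma 5. Stop at $\rho$ if it falls in a waiting period, and otherwise at the end of the current run. Each run lasts $T$ with conditional probability at least $p_0$. The procedure thus ends after finitely many stages, at a stopping time $\rho'\in[\rho,\rho+T]$.

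No stage decreases $\mathbb EY$, so Fatou's lemma gives $\mathbb EY_{\rho'}\ge Y_0$. Use (A2) to replace the $H^2$ norm by the $L^2$ norm. Then use (A3) and Jensen's inequality to pass from $\rho'$ to $\rho$. The result is

$$2(\mu-\delta')\,\mathbb E\rho\le\mathbb E\ln\|u_\rho\|^2+gK''\,\mathbb E\Big[\int_0^\rho\|u_s\|^{12}ds+\|u_\rho\|^{12}\Big]+K(u_0), \tag{5.4}$$

where $K(u_0)$ is finite and independent of $\rho$. The remaining claims follow from three choices of $\rho$.

*Linear growth.* Take $g=0$ and $\rho=t$. Divide by $t$, let $t\to\infty$, and then let $\delta'\downarrow\delta$. This proves the first inequality in (2.9) and completes Theorem 2.

*Nonlinear instability.* Take $g=1$ and $\delta<\delta'<\mu$. Choose $\eta$ with $K''\eta^{12}\le\mu-\delta'$. For $0<\|u_0\|<\eta$, let $\rho$ be the smaller of $t$ and the first time at which $\|u\|=\eta$. Equation (5.4) bounds $\mathbb E\rho$ uniformly in $t$, so the level $\eta$ is reached almost surely. Restarting at each integer time gives $\limsup\|u_t\|\ge\eta$.

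*Convective flux.* Let $L<\infty$ and take $\rho=t$. For each $q\ge2$,

$$\mathcal L\|u\|^q\le K_q'\|u\|^q-qL^{-d}\|u\|^{q+2}.$$

Thus $\limsup_t\mathbb E\|u_t\|^q$ is bounded independently of $u_0$. By (5.4), the time average of $\mathbb E\|u\|^{12}$ has lower limit at least $2(\mu-\delta')/K''$. Apply the Cauchy–Schwarz inequality to $\|u\|\cdot\|u\|^{11}$ and use the bound for $q=22$. This gives $J_0>0$ and completes Theorem 1. ∎

## VI. CONCLUSION

At weak noise, the bifurcation of the nonlinear SH model is governed by the lowest eigenvalue of $(\nabla^2+k_0^2)^2-DC(x)$. The first-order shift (1.3) is thereby replaced by a formula that is exact in $\mathbb R^3$ and correct to all orders in $\mathbb R^2$. Mode coupling moves the transition further in the ordering direction. In a three-dimensional box, at fixed $D$, the transition lies above the mean-square threshold of that box by an amount of exact order $L^{-3}$.

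The agreement between moments found at first order in Ref. [4] extends to all orders. In $\mathbb R^3$ it is exact for any given moment once the noise is weak enough. In the plane it is not: the second and fourth moments have thresholds separated by between $e^{-K/D}$ and $e^{-c_4/D}$.

In the whole space, our results concern perturbations of finite energy. We have not decided whether the nonlinear threshold in the plane is strictly above $r_*$. The lower bound on the flux is not uniform in $L$, so the order of the transition in the thermodynamic limit also remains open.

## APPENDIX: DRIFT ESTIMATES FOR THE STOCHASTIC SH EQUATION

### 1. Energy bounds

Constants in this subsection may depend on $r$. Since $H^2$ is an algebra for $d\le3$, the nonlinearity and the noise coefficient in (2.1) are locally Lipschitz on it. Standard theory [17] gives a unique local solution, continuous in $H^2$ and square integrable in time with values in $H^4$.

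Let

$$\mathcal F=\tfrac12(u,Bu)+\tfrac g4\int u^4,\qquad \mathcal F'=Bu+gu^3 .$$

The drift of $u$ is $-\mathcal F'$ plus a multiple of $u$. Moreover, $2\mathcal F\le(\mathcal F',u)\le4\mathcal F$ and $\hat C*B\lesssim B$. Itô's formula gives

$$\mathcal L\mathcal F\le-\|\mathcal F'\|^2+K\mathcal F\le-\frac{4\mathcal F^2}{\|u\|^2}+K\mathcal F,\qquad \mathcal V\mathcal F\le K\mathcal F^2 . \tag{A1}$$

Hence solutions are global, and $\mathbb E\sup_{t\le T}\mathcal F(u_t)^q\le K_{T,q}\mathcal F(u_0)^q$ for every $q\ge1$.

Young's inequality and (A1) also give $\mathcal L\mathcal F^6\le-\mathcal F^6+K\|u\|^{12}$. For every bounded stopping time $\rho$, therefore,

$$\mathbb E\int_0^\rho\|u\|_{H^2}^{12}ds\le K\mathcal F(u_0)^6+K\,\mathbb E\int_0^\rho\|u\|^{12}ds . \tag{A2}$$

Similarly, $\mathcal L\|u\|^2\le K\|u\|^2$ and $\mathcal V\|u\|^2\le K\|u\|^4$ imply

$$\mathbb E\Big[\sup_{\rho\le s\le\rho+T}\|u_s\|^{12}\,\Big|\,u_\rho\Big]\le K_T\|u_\rho\|^{12}. \tag{A3}$$

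### 2. Proof of Lemma 4

Put $\vartheta=(\hat C*b)/b-C(0)$. Expand $b(k-q)$ in $q$ with a fourth-order remainder, which is $\lesssim(1+|k|)^{-8}(1+|q|)^{12}$. Odd terms vanish on integration against $\hat C$. The second-order term is $\frac12m_2\nabla^2b$, where $m_2=\int_qq_1^2\hat C(q)\gtrsim1$.

Since $\nabla^2|k|^{-4}=4(6-d)|k|^{-6}$, we find $\vartheta=2(6-d)m_2|k|^{-2}+O(|k|^{-4})$ at large $k$. Consequently, for all $k$,

$$cB^{-1/2}-KB^{-1}\le\vartheta\le K . \tag{A4}$$

Let $\langle\cdot\rangle$ denote the average over $k$ with probability density $b|\hat u|^2/N_b$. Then $\Gamma=\langle B\rangle$. Set $\sigma^2=\langle(B-\Gamma)^2\rangle$. The inequalities of Jensen and Chebyshev give

$$\langle B^{-1/2}\rangle\ge\Gamma^{-1/2},\qquad \langle B^{-1}\rangle\le\frac2\Gamma+\frac{4\sigma^2}{\Gamma^2}. \tag{A5}$$

At a given state, let $m=1-\Gamma b$. Then $(u,mu)=0$ and $\|B^{1/2}mu\|^2=\sigma^2N_b$. Equation (2.2) and Itô's formula for a quotient yield

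$$\mathcal L\Gamma=-2\sigma^2-2D\Gamma\langle\vartheta\rangle-\frac{2g(mu,u^3)}{N_b}-\frac4{N_b^2}\sum_j(mu,w_ju)(bu,w_ju),$$

$$\mathcal V\Gamma=\frac4{N_b^2}\sum_j(mu,w_ju)^2 .$$

We have $\sum_j\|b^{1/2}w_ju\|^2=2D(u,(\hat C*b)u)\lesssim DN_b$. By the Cauchy–Schwarz inequality, the last term of $\mathcal L\Gamma$ is $O(D\sigma)$, while $\mathcal V\Gamma\lesssim D\sigma^2$ and $\mathcal VN_b\lesssim DN_b^2$.

By duality, multiplication by $u^2$ has norm $\lesssim\|u\|_{H^2}^2$ on $H^{-2}$. Hence $\|b^{1/2}u^3\|\lesssim\|u\|_{H^2}^2N_b^{1/2}$, and the cubic term of $\mathcal L\Gamma$ is $O(g\sigma\|u\|_{H^2}^2)$. With (A4) and (A5), these bounds give, for small $D$,

$$\mathcal L\Gamma\le-\sigma^2-cD\Gamma^{1/2}+KD+gK\|u\|_{H^2}^4,$$

$$\mathcal L\ln N_b\ge2\mu-2\Gamma-K-gK\|u\|_{H^2}^2 .$$

In $\mathcal L\Gamma^2=2\Gamma\mathcal L\Gamma+\mathcal V\Gamma$, the term $-2\Gamma\sigma^2$ absorbs $\mathcal V\Gamma$. Young's inequality then gives

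$$\mathcal L\Psi\ge2\mu+c\,\Gamma^{3/2}-K-gKD^{-3}\|u\|_{H^2}^{12},$$

which implies (5.1).

Finally, stop the solution when $\|u\|$ first falls to $\epsilon$, or at time $T$ if that is earlier. By (5.1) and the moment bounds above, the mean of $\Psi$ at that time is bounded below uniformly in $\epsilon$. Since $\Psi\le\ln\|u\|^2$, the probability of reaching $\epsilon$ before $T$ is $O(1/|\ln\epsilon|)$. Zero is therefore never reached. ∎

## REFERENCES

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] J. Swift and P. C. Hohenberg, Phys. Rev. A **15**, 319 (1977).

[3] J. García-Ojalvo, A. Hernández-Machado and J. M. Sancho, Phys. Rev. Lett. **71**, 1542 (1993).

[4] J. García-Ojalvo and J. M. Sancho, Phys. Rev. E **53**, 5680 (1996); arXiv:cond-mat/9603147.

[5] A. Becker and L. Kramer, Phys. Rev. Lett. **73**, 955 (1994); Physica D **90**, 408 (1996).

[6] F. Drolet and J. Viñals, Phys. Rev. E **64**, 026120 (2001).

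[7] H. Fu and D. Blömker, *The impact of multiplicative noise in SPDEs close to bifurcation via amplitude equations*, arXiv:1910.02424.

[8] M. Hairer and T. Rosati, *Spectral gap for projective processes of linear SPDEs*, arXiv:2307.07472.

[9] J. Földes and D. Stacy, *Stochastic persistence in infinite dimensions*, arXiv:2601.19145.

[10] E. Bolthausen, Commun. Math. Phys. **123**, 529 (1989).

[11] H. Lacoin, Commun. Math. Phys. **294**, 471 (2010); Q. Berger and H. Lacoin, Ann. Inst. H. Poincaré Probab. Statist. **53**, 430 (2017).

[12] A. Laptev, O. Safronov and T. Weidl, in *Nonlinear Problems in Mathematical Physics and Related Topics I* (Kluwer/Plenum, New York, 2002); C. Hainzl and R. Seiringer, Math. Nachr. **283**, 489 (2010).

[13] J. M. A. M. van Neerven, M. C. Veraar and L. Weis, Ann. Probab. **35**, 1438 (2007).

[14] M. Foondun and D. Khoshnevisan, Electron. J. Probab. **14**, 548 (2009).

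[15] R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed. (Springer, Berlin, 2012).

[16] C. Bardos and L. Tartar, Arch. Ration. Mech. Anal. **50**, 10 (1973).

[17] G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed. (Cambridge University Press, Cambridge, 2014).
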